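\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lcm}{\mathrm{lcm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\prf}{\noindent\textbf{Proof.}~}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Systems of Parameters for Invariants of Forms and Tensors Have Doubly Exponential Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $d\geq 3$, we show that the least possible degree of a homogeneous system of parameters for the invariants of a form of degree $d$ in $n$ variables is $\exp\exp\Theta(n)$. The same holds for alternating forms and for tensors of order $d$. We also find the order of magnitude of $\log\log$ of the $i$-th degree for all but a vanishing fraction of the indices $i$. It follows that every Hironaka decomposition has doubly exponentially many secondary invariants, and that every system of parameters needs arithmetic circuits of exponential size. Finally, for forms with $d\to\infty$ and $d=o(n)$, we obtain the sharp value $\exp(d^{(1+o(1))n})$.
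\end{abstract}

\section{Introduction}
Let $d\geq 3$, let $V=S^d\CC^n$ be the space of forms of degree $d$ in $n$ variables, and let
$$R=\CC[V]^{\SL_n}$$
be its ring of invariants. In \cite{Hilbert}, D.~Hilbert showed that $R$ is a finite module over a subring generated by algebraically independent homogeneous invariants
$$f_1,\dots,f_D,\qquad D=\dim R,$$
and he based his construction of all invariants on such a \emph{homogeneous system of parameters}. We write $\delta(V)$ for the minimum of $\max_i\deg f_i$ over all such systems.

The general way to bound $\delta(V)$, made effective by V.~L.~Popov in \cite{Popov}, has two steps. One first finds a number $\sigma$ such that the invariants of degree at most $\sigma$ define the nullcone. One then raises these invariants to a common degree and takes general linear combinations, which gives
$$\sigma\leq\delta(V)\leq\lcm(1,\dots,\sigma)$$
for the least such $\sigma$. The second step costs an exponential. H.~Derksen \cite{Derksen} proved that this cost can be avoided if one only wants generators of $R$: for fixed $d$, both $\sigma$ and the degrees of the generators are at most $\exp O(n^2)$. For systems of parameters his bound on $\sigma$ gives $\exp\exp O(n^2)$. In the other direction, Derksen and V.~Makam \cite{DM1,DM2} proved singly exponential lower bounds for $\sigma$, for tuples of cubic forms and for tuples of tensors. To our knowledge it has remained open whether the second exponential is really present in $\delta(V)$.

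The question also arises in complexity theory. In K.~Mulmuley's formulation of Noether normalization as an algorithmic problem \cite{Mulmuley}, the normalizing set is allowed to have more than the minimal number of elements, because a succinct set of minimal size might not exist. A singly exponential degree is no obstacle to computation by small arithmetic circuits, since it can be reached by repeated squaring. A doubly exponential degree is.

In this paper we prove that the second exponential is present. For every fixed $d\geq3$ we obtain
$$\delta(V)=\exp\exp\Theta(n),$$
for forms, for alternating forms and for tensors. Almost all of the parameters are affected. If $k_1\leq\dots\leq k_D$ are the degrees of any system, then
$$\log\log k_i\geq c\,i/n^{d-1}\qquad\text{for all } i\geq Cn^{d-1},$$
and there is one system that attains this order of magnitude for all $i\geq n^{d-1}\log n$ at once. Here $D$ has order $n^d$. For forms of large degree we also find the constant in the second exponent.

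The lower bounds come from divisibility. If a form with closed orbit is fixed by a linear map whose determinant has prime order $p\nmid d$, then $p$ divides the degree of every invariant that does not vanish on it. Conditions of this kind were used for binary forms by A.~E.~Brouwer, J.~Draisma and M.~Popoviciu \cite{BDP}. They also underlie the universal denominators of \cite{Derksen2} and the periods of \cite{BI}. Our main construction shows that \emph{every} prime $p$ occurs in this way in only $O(\log p)$ variables. We verify that the orbits are closed by a moment map computation, as is done in \cite{DM1}.

Section \ref{prelims} collects the results that we quote. In Section \ref{construction} we construct the tensors just mentioned, and in Section \ref{lower} we deduce the lower bound. Section \ref{upper} contains the matching upper bound, together with the consequences for secondary invariants and circuits. Forms of large degree are treated in Section \ref{large}.

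Except in Section \ref{large}, the number $d\geq3$ is fixed and implied constants may depend on it. We assume $n>d$ in all degree bounds.

\section{Preliminaries}\label{prelims}
We first fix a notation that covers forms and tensors together.

\subsection{The Representations}
\begin{defn}\rm\mbox{}
\begin{itemize}
\item $V_n$ denotes one of the three spaces
$$S^d\CC^n,\qquad \Lambda^d\CC^n,\qquad(\CC^n)^{\otimes d}.$$
We view the first two as subspaces of the third, which carries its standard Hermitian product. The \emph{basis tensors} of $V_n$ are the symmetric, exterior or tensor products of $d$ standard basis vectors.
\item In the first two cases $G_n=\SL_n$ and $\tilde G_n=\GL_n$. In the third case $G_n=\SL_n^d$ and $\tilde G_n=\GL_n^d$, and for $\gamma=(\gamma_1,\dots,\gamma_d)$ we put $\det\gamma=\prod_j\det\gamma_j$.
\item $R_n=\CC[V_n]^{G_n}$, the quotient map is $\pi:V_n\to X_n$, and $D_n=\dim X_n$. We write $0$ for $\pi(0)$.
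\item A \emph{system of parameters} is a sequence of $D_n$ homogeneous invariants of positive degree whose only common zero in $X_n$ is $0$. Equivalently, they define a finite map $X_n\to\CC^{D_n}$. We always order their degrees as $k_1\leq\dots\leq k_{D_n}$.
\item The \emph{period} of a point $x\neq0$ of $X_n$ is the greatest common divisor of the degrees of the homogeneous invariants that do not vanish at $x$.
\end{itemize}
\end{defn}
The group $G_n$ is connected and has no nontrivial characters, so every rational invariant is a quotient of polynomial invariants. By Rosenlicht's theorem,
\begin{equation}\label{dimension}
\dim V_n-\dim G_n\leq D_n\leq\dim V_n .
\end{equation}
Since $\dim G_n\leq dn^2$, we have $D_n=\Theta(n^d)$.

The following observation is standard, see for instance \cite{BI}.
\begin{lemma}\label{divides}
Suppose that $\gamma\in\tilde G_n$ fixes $v\in V_n$ and that $\det\gamma$ has order $q$. If $f\in R_n$ is homogeneous of degree $k$ and $f(v)\neq0$, then $q$ divides $dk$.
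\end{lemma}
\prf
In the first two cases write $\gamma=t\gamma'$ with $\gamma'\in\SL_n$ and $t^n=\det\gamma$. Then $f(v)=f(\gamma v)=t^{dk}f(v)$, so $(\det\gamma)^{dk}=1$. In the third case the same argument, applied to all factors, gives $(\det\gamma)^k=1$.
\eop

\subsection{Closed Orbits}
\begin{defn}\rm\mbox{}
\begin{itemize}
\item For $v\in(\CC^n)^{\otimes d}$ let $v_{(j)}$ be the $n\times n^{d-1}$ matrix obtained by using the $j$-th index of $v$ as row index. We call $v$ \emph{balanced} if $v_{(j)}v_{(j)}^*$ is the identity for all $j$.
\item A set of tuples is \emph{free} if any two of its elements differ in at least two positions.
\end{itemize}
\end{defn}
A nonzero $v\in V_n$ is a multiple of a balanced tensor if and only if $\langle Av,v\rangle=0$ for all $A$ in the Lie algebra of $G_n$. The theorem of Kempf and Ness \cite{KN} therefore reads as follows.
\begin{theorem}\label{kempfness}
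A nonzero $G_n$-orbit in $V_n$ is closed if and only if it contains a positive multiple of a balanced tensor. Two balanced tensors in the same $G_n$-orbit lie in the same orbit of the subgroup of unitary elements of $G_n$.
\end{theorem}
In particular $\pi(v)\neq0$ when $v$ is balanced.

The off-diagonal entries of $v_{(j)}v_{(j)}^*$ only involve pairs of coordinates of $v$ whose indices differ in exactly one position. Hence these matrices are diagonal if the support of $v$ is free; this way of recognizing closed orbits goes back to \cite{DK}. For the same reason, if $v\in V_r$ and $w\in V_m$ are balanced, then so is their direct sum $v\oplus w\in V_{r+m}$.

\subsection{Known Estimates}
The next theorem is the main result of \cite{Derksen}.
\begin{theorem}
Let $G\subset\CC^t$ be a reductive group of dimension $m$, defined by equations of degree at most $H$. Let $V$ be a representation with finite kernel whose matrix entries are polynomials of degree at most $A$. Then the nullcone is defined by invariants of degree at most $\sigma=H^{t-m}A^m$, and $\CC[V]^G$ is generated in degree at most $\max\{2,\frac38\sigma^2\dim\CC[V]^G\}$.
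\end{theorem}
In our three cases $H=n$, $A=d$, $t-m\leq d$ and $m\leq dn^2$. For $d<n$ it follows that $R_n$ is generated in degree at most
$$\beta=n^{5n^3}.$$
This crude value will be enough. We also use Chebyshev's estimates: there is a constant $c_0>0$ such that for all $x\geq2$,
\begin{equation}\label{chebyshev}
\vartheta(x):=\sum_{p\leq x\text{ prime}}\log p\geq c_0x,\qquad \log\lcm(1,\dots,\lfloor x\rfloor)\leq2x .
\end{equation}

\section{Balanced Tensors with a Prescribed Symmetry}\label{construction}
The purpose of this section is to construct, for every $q$, a balanced tensor of size $O(\log q)$ that is fixed by an element whose determinant has order $q$. We begin with tensors of order three, for which the problem can be stated combinatorially.

\begin{defn}\rm
A \emph{$q$-pattern of size $r$} consists of three disjoint sets $I_1,I_2,I_3$ of $r$ \emph{indices} each, a \emph{weight} in $\ZZ/q$ for every index, a free set $\Phi\subset I_1\times I_2\times I_3$, and a nonnegative real \emph{mass} for every triple in $\Phi$. The \emph{load} of an index is the total mass of the triples containing it. We require that
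\begin{enumerate}
\item the three weights in each triple of $\Phi$ add up to $0$;
\item the weights of all $3r$ indices add up to $1$;
\item every load is at most $1$, and every index of nonzero weight has load $1$.
\end{enumerate}
The pattern is \emph{complete} if all loads are equal to $1$.
\end{defn}
The masses of a complete pattern form a point of a three-way transportation polytope. Binary expansions were used to encode arithmetic in such polytopes in \cite{DO}. We need an encoding of linear size, with free support and with all margins equal.

\begin{lemma}\label{pattern}
If $2\leq q\leq2^s$, there is a $q$-pattern of size $6s$.
\end{lemma}
\prf
Consider the binary tree whose root has label $q$, in which a node with label $w\geq2$ has a left child with label $\lfloor w/2\rfloor$ and a right child with label $\lceil w/2\rceil$. The nodes with label $1$ are the leaves, and there are $q$ of them. A label at depth $j$ equals $\lfloor q/2^j\rfloor$ or $\lceil q/2^j\rceil$. So the depth is at most $s$, only one label can occur at each of the depths $0$ and $s$, and the set $W$ of labels has at most $2s$ elements.

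For $w\in W$ let $q\mu_w$ be the number of nodes with label $w$. Let $q\lambda_w$ and $q\rho_w$ be the numbers of left and right children among them. Nodes with the same label have disjoint sets of leaves below them, so $\mu_w\leq1$. We have $\mu_1=1$, and for $u\in W\setminus\{q\}$,
$$\mu_u=\lambda_u+\rho_u,\qquad
\lambda_u=\sum_{w\geq2,\ \lfloor w/2\rfloor=u}\mu_w,\qquad
\rho_u=\sum_{w\geq2,\ \lceil w/2\rceil=u}\mu_w .$$

With $u$ running over $W\setminus\{q\}$ and $w$ over $W\setminus\{1\}$, take
$$I_1=\{a_u,a'_u\},\qquad I_2=\{b_u,b'_u,b''_u\},\qquad I_3=\{c_w,c'_u\}.$$
Give $a_u$ and $b_u$ the weight $u$, give $c_w$ the weight $-w$, give $c'_u$ the weight $-u$, and give $a'_u,b'_u,b''_u$ the weight $0$. Add unused indices of weight $0$ until each set has $6s$ elements. The triples and their masses are
$$\begin{array}{lll}
(a_{\lfloor w/2\rfloor},\,b_{\lceil w/2\rceil},\,c_w)\qquad&\mu_w&(w\neq1),\\[2pt]
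(a_u,\,b'_u,\,c_u)&1-\mu_u\qquad&(u\neq1,q),\\[2pt]
(a_u,\,b''_u,\,c'_u)&\rho_u&(u\neq q),\\[2pt]
(a'_u,\,b_u,\,c'_u)&1-\rho_u&(u\neq q).
\end{array}$$

This set is free. A triple of the first kind is determined, among triples of that kind, by any two of its entries. Each other triple contains an index $a'_u$, $b'_u$ or $b''_u$ that occurs nowhere else. Its remaining pair of entries is $(a_u,c_u)$, $(a_u,c'_u)$ or $(b_u,c'_u)$, and this pair also occurs nowhere else, because $\lfloor u/2\rfloor\neq u$.

Condition 1 is clear. The sum of all weights is
$$\sum_{u\neq q}(u+u-u)-\sum_{w\neq1}w=1-q,$$
which gives condition 2. The load of $a_u$ is $\lambda_u+(1-\mu_u)+\rho_u=1$; this formula also covers $u=1$, since $\mu_1=1$. The loads of $b_u$ and $c'_u$ are $\rho_u+(1-\rho_u)=1$, and the load of $c_w$ is $1$ for $w\neq q$. All remaining indices, including $c_q$, have weight $0$ in $\ZZ/q$ and load at most $1$.
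\eop

\begin{lemma}\label{completion}
If there is a $q$-pattern of size $r$, there is a complete one of size $3r$.
\end{lemma}
\prf
Number the elements of each $I_j$ from $1$ to $r$, and let $1-\varepsilon_j(i)$ be the load of $i\in I_j$. The sum $\Delta=\sum_i\varepsilon_j(i)$ equals $r$ minus the total mass. Hence it does not depend on $j$ and is at most $r$.

Add to each $I_j$ new indices $[t]$ of weight $0$, for $t\in\ZZ/2r$. For all $i$ and $t$ add the triples
$$(i,[t],[t+i]),\qquad([t+i],i,[t]),\qquad([t],[t+i],i),\qquad([t],[t],[t]),$$
with respective masses
$$\frac{\varepsilon_1(i)}{2r},\qquad\frac{\varepsilon_2(i)}{2r},\qquad\frac{\varepsilon_3(i)}{2r},\qquad1-\frac{\Delta}{r},$$
omitting those of mass zero. By condition 3, the added triples only contain indices of weight $0$. Every old index now has load $1$, and every new index has load $2\cdot\Delta/2r+1-\Delta/r=1$.

It remains to check freeness. An added triple has at least two new entries, so it differs from every old triple in at least two positions. Within each of the four kinds, two entries determine the third. Triples of two different kinds among the first three have their old entries in different positions. Finally, a triple of one of the first three kinds differs from $([t'],[t'],[t'])$ in its old entry and in at least one new entry, because $[t]\neq[t+i]$.
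\eop

Together these lemmas give
\begin{theorem}\label{gadget}
Let $2\leq q\leq2^s$. In each of the three cases there are a number $r\leq18ds$, a balanced $v\in V_r$, and an element $\gamma\in\tilde G_r$ such that $\gamma v=v$ and $\det\gamma$ has order $q$.
\end{theorem}
\prf
Take a complete $q$-pattern of size $18s$ and put
$$T=\sum_{(a,b,c)\in\Phi}\sqrt{\mathrm{mass}(a,b,c)}\;\,e_a\otimes e_b\otimes e_c^{\otimes(d-2)}\ \in\ U_1\otimes\dots\otimes U_d,$$
where $U_1=\CC^{I_1}$, $U_2=\CC^{I_2}$ and $U_j=\CC^{I_3}$ for $j\geq3$. The support of $T$ is free, and the diagonal entries of $T_{(j)}T_{(j)}^*$ are the loads. So $T$ is balanced.

Let $\zeta$ be a primitive $q$-th root of unity. For $j\leq3$ let $\gamma_j$ multiply each basis vector of $U_j$ of weight $w$ by $\zeta^w$, and for $j>3$ let $\gamma_j=1$. Then $(\gamma_1,\dots,\gamma_d)$ fixes $T$ by condition 1 and has determinant $\zeta$ by condition 2. This settles the case of tensors.

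For the other two cases let $U=U_1\oplus\dots\oplus U_d$ and $\gamma=\gamma_1\oplus\dots\oplus\gamma_d$. View $T$ as an element of $U^{\otimes d}$ and put
$$v=\frac1{\sqrt{(d-1)!}}\sum_{\tau\in S_d}\chi(\tau)\,\tau T,$$
where $S_d$ permutes the tensor factors and $\chi$ is the trivial character or the sign. Two distinct permutations differ in at least two places, so there are no cross terms in $v_{(j)}v_{(j)}^*$. Each $U_i$ occupies position $j$ in exactly $(d-1)!$ terms. Hence $v$ is balanced. It is fixed by $\gamma$, and $\det\gamma=\zeta$.
\eop

\section{The Degrees of an Arbitrary System of Parameters}\label{lower}
Theorem \ref{gadget} and Lemma \ref{divides} force each of exponentially many primes to divide one of the degrees. We now show that a prime which uses only a small share of the variables divides nearly all of them.

\begin{lemma}\label{most}
Let $p\leq2^s$ be a prime not dividing $d$. In any system of parameters of $R_n$, at most $20d^2sn^{d-1}$ of the degrees are not divisible by $p$.
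\end{lemma}
\prf
Let $j$ be the number of these degrees, and let $Z\subset X_n$ be the zero set of the corresponding parameters. Since the parameters define a finite map, $\dim Z\leq D_n-j$.

Take $r$, $v$ and $\gamma$ from Theorem \ref{gadget} with $q=p$. If $r\geq n$, then $j\leq n^d\leq rn^{d-1}$ and we are done. Otherwise put $m=n-r$. We claim that
\begin{equation}\label{count}
j\leq D_n-D_m+\dim G_n .
\end{equation}
This is trivial if $D_m=0$, so assume $D_m>0$.

Let $B\subset V_m$ be the real algebraic set of balanced tensors. By Theorem \ref{kempfness}, every point of $X_m\setminus\{0\}$ is the image of a positive multiple of an element of $B$. Hence $B$ has real dimension at least $2D_m-1$. Consider the semialgebraic map
$$B\to X_n,\qquad w\mapsto\pi(v\oplus w).$$
The tensor $v\oplus w$ is fixed by $\gamma\oplus1$, so the image lies in $Z$ by Lemma \ref{divides}. Each $v\oplus w$ is balanced, and a fiber of $\pi$ contains only one closed orbit. By Theorem \ref{kempfness}, each fiber of our map therefore embeds in an orbit of the unitary subgroup of $G_n$, and has real dimension at most $\dim G_n$. It follows that
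$$2(D_n-j)\geq2D_m-1-\dim G_n,$$
which implies (\ref{count}).

At most $n^d-m^d\leq drn^{d-1}$ basis tensors of $V_n$ involve one of the first $r$ coordinates. So (\ref{dimension}) and (\ref{count}) give
$$j\leq\dim V_n-\dim V_m+2\dim G_n\leq18d^2sn^{d-1}+2dn^2\leq20d^2sn^{d-1}.$$
\eop

\begin{theorem}\label{lowerbound}
There are constants $c,C>0$, depending only on $d$, such that the degrees of every system of parameters of $R_n$ satisfy
$$\log\log k_i\geq c\,\frac{i}{n^{d-1}}\qquad\text{whenever }Cn^{d-1}\leq i\leq D_n .$$
\end{theorem}
\prf
Put $s=\lfloor i/(40d^2n^{d-1})\rfloor$. By Lemma \ref{most}, every prime $p\leq2^s$ not dividing $d$ divides at least $i/2$ of the numbers $k_1,\dots,k_i$. Therefore
$$i\log k_i\geq\log(k_1\cdots k_i)\geq\frac i2\big(\vartheta(2^s)-\log d\big).$$
If $C$ is large enough, then $s$ is so large that (\ref{chebyshev}) gives $\log k_i\geq2^{s/2}$, and $s\geq i/(80d^2n^{d-1})$.
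\eop

\section{Systems of Parameters of Small Degree}\label{upper}
In this section we construct a system that matches Theorem \ref{lowerbound}. We show that large degrees are only obstructed by periods, and that points of large period lie in large codimension. For binary forms, the sufficiency of the divisibility conditions in large degrees was conjectured in \cite{BDP}, and an effective result of this type is given in \cite{Octavics}.

\begin{lemma}\label{semigroup}
Let $x\neq0$ be a point of $X_n$, and let $k\geq\beta^2$ be a multiple of its period. Then some homogeneous invariant of degree $k$ does not vanish at $x$.
\end{lemma}
\prf
Choose homogeneous generators of $R_n$ of degree at most $\beta$. Let $S$ be the set of degrees of those that do not vanish at $x$. Its greatest common divisor is the period. Fix $h\in S$. Then $k$ is congruent modulo $h$ to a sum of elements of $S$. A sum of $h$ or more integers has a nonempty subsum divisible by $h$, so we may assume that there are fewer than $h$ terms. The sum is then less than $\beta^2$, and adding copies of $h$ brings it to $k$. The corresponding product of generators is the required invariant.
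\eop

A diagonal element $\gamma\in G_n$ consists of one diagonal matrix, or of $d$ diagonal matrices in the case of tensors. By the \emph{blocks} of $\gamma$ we mean the eigenspaces of all these matrices.

\begin{lemma}\label{period}
Let $x\neq0$ be a point of $X_n$ of period $g$. There are a diagonal $\gamma\in G_n$ and an eigenvector $v\in V_n$ of $\gamma$ such that $\pi(v)=x$ and
$$g\leq nd^{\,s},$$
where $s$ is the number of blocks of $\gamma$.
\end{lemma}
\prf
Let $\zeta$ be a primitive $g$-th root of unity, and let $v$ lie in the closed orbit over $x$. All invariants take the same values at $v$ and $\zeta v$, and both orbits are closed. So $\gamma v=\zeta v$ for some $\gamma\in G_n$. The semisimple part of $\gamma$ satisfies the same equation. After moving $v$ in its orbit, we may assume that $\gamma$ is diagonal.

Let $\xi_1,\dots,\xi_s$ be the eigenvalues on the blocks and let $\nu\in\NN^s$ be the vector of their dimensions. The \emph{type} of a basis tensor is the vector $e\in\NN^s$ that counts its factors in each block. Its entries add up to $d$. Writing $\xi^e=\prod_b\xi_b^{e_b}$, we have $\xi^\nu=\det\gamma=1$, and $\xi^e=\zeta$ for every type $e$ occurring in $v$.

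Since $x\neq0$, some monomial of an invariant of positive degree is nonzero at $v$. This monomial is invariant under the diagonal torus of $G_n$, so it involves every coordinate index equally often. Hence $\nu$ lies in the cone spanned by the types occurring in $v$. By Carath\'eodory's theorem,
$$\nu=y_1e^{(1)}+\dots+y_le^{(l)}$$
for linearly independent such types $e^{(i)}$ and positive numbers $y_i$.

Let $\Delta$ be the absolute value of a nonzero $l\times l$ minor of the matrix with columns $e^{(i)}$. Then $\Delta\leq d^l\leq d^s$, and the numbers $\Delta y_i$ are integers by Cramer's rule. Their sum $N$ satisfies $\zeta^N=\xi^{\Delta\nu}=1$, so $g$ divides $N$. The entries of $\nu$ add up to $n$ or $dn$, so $0<N\leq\Delta n$.
\eop

\begin{lemma}\label{codim}
Let $\gamma\in G_n$ be diagonal, and suppose that one of its matrices has at least $s$ distinct eigenvalues. Then every eigenspace $E$ of $\gamma$ in $V_n$ has codimension at least $\frac{s-d}{d}\binom{n}{d-1}$.
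\end{lemma}
\prf
The space $E$ is spanned by basis tensors. Choose a set $I$ of $s$ coordinates on which the given matrix has distinct eigenvalues.

In the case of tensors, fix the indices in the other $d-1$ factors. At most one element of $I$ completes them to a basis tensor in $E$. So the codimension is at least $(s-1)n^{d-1}$.

In the other cases, fix a set $J$ of $d-1$ coordinates. For at least $s-d$ elements $i\in I\setminus J$, the basis tensor belonging to $J\cup\{i\}$ is not in $E$. Each set of $d$ coordinates arises in this way at most $d$ times.
\eop

We now choose the parameters one at a time, as in Dixmier's criterion (see \cite{BDP}).

\begin{theorem}\label{upperbound}
There is a constant $C$, depending only on $d$, such that $R_n$ has a system of parameters with
$$\log\log k_i\leq C\Big(\frac i{n^{d-1}}+\log n\Big)\qquad\text{for all }i.$$
\end{theorem}
\prf
For $1\leq i\leq D_n$ put
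$$s_i=d+\Big\lceil d\,(i+\dim G_n)\Big/\binom n{d-1}\Big\rceil,\qquad t_i=nd^{\,ds_i},\qquad k_i=\beta^2\,\lcm(1,\dots,t_i).$$
Since $d\geq3$, we have $s_i=O(1+i/n^{d-1})$. By (\ref{chebyshev}), $\log k_i\leq10n^3\log n+2t_i$. So the $k_i$ satisfy the stated bound.

Let $Y_i\subset X_n$ be the common zero set of all homogeneous invariants of degree $k_i$, and let $x\neq0$ be a point of $Y_i$. By Lemma \ref{semigroup}, its period exceeds $t_i$. The element $\gamma$ of Lemma \ref{period} then has more than $ds_i$ blocks, so one of its matrices has more than $s_i$ distinct eigenvalues. By Lemma \ref{codim} and (\ref{dimension}), $x$ lies in $\pi(E)$ for a subspace $E$ spanned by basis tensors with
$$\dim E\leq\dim V_n-\dim G_n-i\leq D_n-i .$$
There are only finitely many such subspaces, so $\dim Y_i\leq D_n-i$.

Suppose that $f_1,\dots,f_{i-1}$ of degrees $k_1,\dots,k_{i-1}$ have been chosen so that every component of their zero set has dimension $D_n-i+1$. No component lies in $Y_i$. A general invariant $f_i$ of degree $k_i$ therefore vanishes identically on none of them, and the zero set of $f_1,\dots,f_i$ has pure dimension $D_n-i$. After $D_n$ steps we are left with a cone of dimension zero, which is $\{0\}$.
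\eop

Taking $i=D_n=\Theta(n^d)$ in Theorems \ref{lowerbound} and \ref{upperbound}, we obtain the main result.

\begin{theorem}\label{main}
Fix $d\geq3$. For forms, for alternating forms and for tensors of order $d$,
$$\log\log\delta(V_n)=\Theta(n)\qquad\text{as }n\to\infty .$$
\end{theorem}

By the theorem of Hochster and Roberts \cite{HR}, $R_n$ is a free module over the subring generated by any system of parameters. The elements of a homogeneous basis are the \emph{secondary invariants} of this Hironaka decomposition.

\begin{cor}
In each of the three cases the following hold as $n\to\infty$.
\begin{enumerate}
\item The least possible number of secondary invariants is $\exp\exp\Theta(n)$.
\item The least $k$ for which the homogeneous invariants of degree exactly $k$ define the nullcone is $\exp\exp\Theta(n)$.
\item For every $\varepsilon>0$ there is a $c>0$ such that, in every system of parameters, all but at most $\varepsilon D_n$ members need arithmetic circuits with at least $e^{cn}$ gates.
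\end{enumerate}
\end{cor}
\prf
Write $D=D_n$. Let $f_1,\dots,f_D$ be a system of parameters with $t$ secondary invariants, and let $H(z)$ be the Hilbert series of $R_n$. Then
$$\lim_{z\to1^-}(1-z)^DH(z)=\frac t{k_1\cdots k_D}.$$
Among the generators of $R_n$ there are $D$ algebraically independent ones, each of degree at most $\beta$. Comparing $H$ with the Hilbert series of the subring they generate shows that the limit is at least $\beta^{-D}$. On the other hand, a general fiber of $X_n\to\CC^D$ has $t$ points. Its preimage in $V_n$ has at least $t$ irreducible components, and at most $k_1\cdots k_D$ by B\'ezout's inequality. Thus
$$\beta^{-D}k_1\cdots k_D\leq t\leq k_1\cdots k_D .$$
As $D$ and $\log\beta$ are polynomially bounded in $n$, the first statement follows from Theorem \ref{main}.

If the invariants of degree $k$ define the nullcone, then $D$ general ones form a system of parameters, so $k\geq\delta(V_n)$. In the proof of Theorem \ref{upperbound} we found $Y_D=\{0\}$, which gives the upper bound in the second statement.

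A circuit with $g$ gates of fan-in two computes a polynomial of degree at most $2^g$. So the third statement follows from Theorem \ref{lowerbound}, applied to $i\geq\varepsilon D$.
\eop

\section{Forms of Large Degree}\label{large}
From now on $V_n=S^d\CC^n$, and $d$ is allowed to grow. A diagonal element has at most $n$ blocks, so all periods are at most $nd^n$ by Lemma \ref{period}. To come close to this bound we need a construction in which almost every variable carries one digit in a base close to $d$.

\begin{lemma}\label{digits}
Let $b$ be an integer with $2\leq b\leq d/6$, let $a=d-1-4b$, and let $n\geq2d$. For every prime
$$p\leq b^{(n-2d)a/d}$$
there is a balanced form in $S^d\CC^n$ that is fixed by a diagonal matrix whose determinant has order $p$.
\end{lemma}
\prf
Put $c=2b$. Then $d=a+1+2c$, $a\geq3$ and $c-2\leq a-1$.

\medskip\noindent\textbf{A. The digits.}
Let $L=\lfloor(n-2d)a/d\rfloor$. Since $b^{L+1}>p$, two distinct sequences $(h_0,\dots,h_L)$ with entries in $\{0,\dots,b-1\}$ give the same value of $\sum_jh_j(-a)^{L-j}$ modulo $p$. Take twice their difference and delete the initial zeros. We get integers $e_0,\dots,e_l$ with $0\leq l\leq L$ and
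\begin{equation}\label{relation}
|e_0|\geq2,\qquad|e_j|\leq c-2,\qquad\sum_{j=0}^le_j(-a)^{l-j}\equiv0\pmod p .
\end{equation}

\medskip\noindent\textbf{B. The monomials.}
The variables are $x_1,\dots,x_{l+1}$, together with three nonempty sets $P$, $Q$, $Z$ whose sizes are chosen in step C. For all $u\in P$, $v\in Q$ and $z\in Z$ we use the monomials in the following table. Each row receives a nonnegative mass, which is shared equally among the monomials in that row.
$$\begin{array}{ll}
z^a\,x_1\,u^{c+e_0}v^{c-e_0}&\lambda_0\\[2pt]
x_j^a\,x_{j+1}\,u^{c+e_j}v^{c-e_j}\qquad&\lambda_j\quad(\text{one row for each }1\leq j\leq l)\\[2pt]
z^{a+1}u^cv^c&\tau\\[2pt]
z^d&\tau'\\[2pt]
x_{l+1}^d&\tau''
\end{array}$$
For any two distinct monomials in the table, the exponents of some variable differ by at least $2$. Within one row this holds because the exponents of $u$, $v$, $z$ that occur are at least $2$. If the rows differ and one monomial contains $x_j^a$ with $1\leq j\leq l$, or is $x_{l+1}^d$, then that variable has exponent at most $1$ in the other. In the remaining three rows a variable of $P$ serves, because the numbers $c+e_0$, $c$ and $0$ differ pairwise by at least $2$.

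Give the variables in $P$, $Q$, $Z$ the weights $1$, $-1$, $0$. Give $x_j$ the weight $w_j$, where $w_0=0$ and $w_{j+1}=-aw_j-2e_j$. By (\ref{relation}), $w_{l+1}\equiv0$ modulo $p$. So every monomial in the table has weight $0$ modulo $p$. The sum of the weights of all variables is
\begin{equation}\label{total}
w_1+\dots+w_{l+1}+|P|-|Q| .
\end{equation}

\medskip\noindent\textbf{C. The masses.}
The \emph{load} of a variable is now the sum, over all monomials, of its exponent times the mass. We make all loads equal to $1$. For $\lambda_0\in[0,1]$ define
$$\lambda_j=\frac{1-\lambda_{j-1}}a\in\Big[0,\frac1a\Big]\quad(1\leq j\leq l),\qquad\tau''=\frac{1-\lambda_l}d .$$
Then every $x_j$ has load $1$. The function $F(\lambda_0)=2\sum_je_j\lambda_j$ is affine, and its slope has absolute value
$$2\,\Big|\sum_{j=0}^le_j(-a)^{-j}\Big|\geq2\Big(2-\frac{c-2}{a-1}\Big)\geq2 .$$
So $F$ takes two consecutive integer values on $[0,1]$. We can therefore fix $\lambda_0$ such that $F(\lambda_0)$ is an integer and $w_1+\dots+w_{l+1}+F(\lambda_0)$ is not divisible by $p$.

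Choose $0<\tau\leq1/c$ such that the first of the two numbers
$$c\tau+\sum_j(c+e_j)\lambda_j,\qquad c\tau+\sum_j(c-e_j)\lambda_j$$
is an integer. Their difference is $F(\lambda_0)$, so both are positive integers. We take them as $|P|$ and $|Q|$. Then every variable in $P$ and $Q$ has load $1$, and (\ref{total}) is not divisible by $p$.

The number of variables used so far is at most
$$(l+1)+2+2c\Big(1+\frac la\Big)\leq\frac{ld}a+2c+3\leq n-2d+2c+3 .$$
Let $Z$ consist of all remaining variables. Then $|Z|\geq2d-2c-3\geq2a+1$, while $a\lambda_0+(a+1)\tau\leq2a+1$. So a suitable $\tau'\geq0$ gives every variable in $Z$ the load $1$.

\medskip\noindent\textbf{D. The form.}
Normalize each monomial of the table to have length one, multiply it by the square root of its mass, and let $f$ be the sum. An off-diagonal matrix unit $E_{ij}$ of $\mathfrak{gl}_n$ changes each exponent by at most $1$, so $\langle E_{ij}f,f\rangle=0$ by step B. The numbers $\langle E_{ii}f,f\rangle$ are the loads, which all equal $1$. Hence a multiple of $f$ is balanced.

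Let $\zeta$ be a primitive $p$-th root of unity. The diagonal matrix that multiplies each variable of weight $w$ by $\zeta^w$ fixes $f$. Its determinant has order $p$, because (\ref{total}) is not divisible by $p$.
\eop

\begin{theorem}
If $d\to\infty$ and $d/n\to0$, then
$$\log\log\delta(S^d\CC^n)=(1+o(1))\,n\log d .$$
\end{theorem}
\prf
By Lemmas \ref{semigroup} and \ref{period}, the homogeneous invariants of degree $\beta^2\lcm(1,\dots,nd^n)$ have no common zero in $X_n$ other than $0$. So $D_n$ general ones form a system of parameters, and
$$\log\delta(V_n)\leq10n^3\log n+2nd^n .$$
This is the upper bound.

For the lower bound take $b=\lfloor d/\log d\rfloor$ in Lemma \ref{digits}, which is allowed for large $d$, and put $M=b^{(n-2d)a/d}$. Then $a/d\to1$, so $\log M=(1+o(1))\,n\log d$. Some member of any system of parameters is nonzero on the form given by Lemma \ref{digits}. By Lemma \ref{divides}, every prime $p\leq M$ therefore divides $dk_1\cdots k_{D_n}$. Hence
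$$D_n\log\delta(V_n)\geq\vartheta(M)-\log d\geq c_0M-\log d .$$
Since $D_n\leq\binom{n+d-1}d\leq4^n$, we get $\log\log\delta(V_n)\geq\log M-O(n)$, with an absolute implied constant.
\eop

\textbf{Remark.} For a fixed $d$, Theorem \ref{main} determines $\log\log\delta(V_n)$ only up to a constant factor, and we do not know whether $n^{-1}\log\log\delta(V_n)$ converges. Our lower bounds say nothing about forms of growing degree in a fixed number of variables.

\end{document}
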